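\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cI}{\mathcal I}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Large time behavior of the porous medium equation\\ with a periodic incompressible drift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study nonnegative solutions of finite mass to $\partial_t\rho+b\cdot\nabla\rho=\Delta\rho^m$, $m>1$, where $b$ is a periodic incompressible planar flow with zero mean. We determine their decay rate and their asymptotic profile. In contrast with the linear case, the flow changes the exponent of the equation. In a cellular flow with $1<m<3$, every solution converges to the Barenblatt solution of exponent $\frac{m+1}{2}$. In a shear flow along a channel with $1<m<2$, the limit is the Barenblatt solution of the \emph{fast} diffusion equation of exponent $2-m$. For a flow with open streamlines in the plane and $1<m<2$, the limit is fast along the streamlines and slow across them. For cellular flows we find the decay exponent for every $m>1$, and it has a transition at $m=3$. The proofs cut the solution into levels and homogenize each level at its own P\'eclet number.
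\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the \emph{porous medium equation} (PME) stirred by a steady planar flow,
\begin{equation}\label{E}
\begin{cases}
\partial_t\rho+b\cdot\nabla\rho=\Delta\rho^m &\text{in }\Omega\times(0,\infty),\\
\rho(\cdot,0)=\rho_0\ge0 &\text{on }\Omega,
\end{cases}
\qquad m>1 .
\end{equation}
The field $b:\R^2\to\R^2$ is smooth, $\Z^2$-periodic, divergence-free and has zero mean, so that $b=\nabla^\perp H$ with $H$ periodic. The domain $\Omega=\R^n\times\T^{2-n}$ is the plane ($n=2$) or a periodic channel ($n=1$). We ask what a solution of finite mass looks like as $t\to\infty$.

Two special cases are classical. If $b=0$, the solution approaches the Barenblatt solution with the same mass (see e.g.\ \cite{FK,Va}). If $m=1$, it approaches a Gaussian whose covariance is given by the effective diffusivity of the flow (see e.g.\ \cite{BLP,No}). In a channel this is Taylor dispersion \cite{Ta,BCW,CG}. Thus in the linear case the flow changes a constant, but no exponent.

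When $m>1$ and $b\ne0$, the existence and regularity of solutions are well understood (see e.g.\ \cite{DiB,KZ,HKK}), and travelling waves in shear flows are constructed in \cite{MNR}. Faster relaxation by strong flows is proved in \cite{KSZ,FX} on compact domains, for data bounded away from zero, where the equation does not degenerate. For solutions of finite mass, the drift drops out of the energy identities, and so the bound $\|\rho(t)\|_\infty\le Ct^{-1/m}$ on $\R^2$ remains true. To our knowledge, both the true decay rate and the profile have remained open, even for shear flows.

The difficulty is that the diffusivity
\[
\kappa(\rho):=m\rho^{m-1}
\]
tends to zero as the solution decays. Large time is therefore also a limit of large P\'eclet number, and this number is infinite at the free boundary. For linear equations, the joint limit of large time and small constant diffusivity is studied in \cite{Fa,IKNR,HKP,HIKNP}. There homogenization fails if the time is too short for diffusion to cross a cell.

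Let us recall the effective diffusivity. For $\nu>0$ put $\cL_\nu=\nu\Delta+b\cdot\nabla$. For $p\in\R^2$ let $w_p=p\cdot x+\chi_p$, with $\chi_p$ periodic and of zero mean, solve $\cL_\nu w_p=0$. The symmetric matrix $D(\nu)$ is defined by
\[
D(\nu)p\cdot q=\nu\int_{\T^2}\nabla w_p\cdot\nabla w_q\,dx .
\]

\begin{defn}\label{D:type}
The flow is of \emph{type} $(\sigma_1,\dots,\sigma_n)\in[-1,1]^n$ if there are constants $a_i>0$ and orthonormal vectors $e_1,\dots,e_n$, with $e_1=(1,0)$ if $n=1$, such that
\[
\nu^{-\frac{\sigma_i+\sigma_j}{2}}\,D(\nu)e_i\cdot e_j\longrightarrow a_i\delta_{ij}\qquad\text{as }\nu\to0 .
\]
\end{defn}

Cellular flows are of type $(\frac12,\frac12)$, and flows with open streamlines are of type $(-1,1)$; see Section~\ref{SS:app}. Formally replacing $\kappa(\rho)$ by $D(\kappa(\rho))$ leads to the \emph{effective equation}
\begin{equation}\label{EE}
\partial_sv=\sum_{i=1}^nc_i\,\partial_i^2v^{m_i}\quad\text{in }\R^n\times(0,\infty),
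\qquad m_i:=1+\sigma_i(m-1),\quad c_i:=\frac{a_im^{\sigma_i}}{m_i}.
\end{equation}
It is invariant under the mass preserving scaling $v\mapsto R^\alpha v(R^{\beta_1}y_1,\dots,R^{\beta_n}y_n,Rs)$, where
\begin{equation}\label{exponents}
\gamma:=\frac2n+\frac{m-1}{n}\sum_{i=1}^n\sigma_i,\qquad
\alpha:=\frac1\gamma,\qquad
\beta_i:=\frac{1-\alpha(m_i-1)}2,\qquad \sum_i\beta_i=\alpha .
\end{equation}
A solution of size $t^{-\alpha}$ has had time to diffuse across a cell if $t\,\kappa(t^{-\alpha})\to\infty$, that is, if
\begin{equation}\label{range}
m-1<\gamma .
\end{equation}
Our main result is that \eqref{EE} describes every solution of finite mass in the whole range \eqref{range}. Table~\ref{Tab} lists the principal cases.

\begin{table}[hbt!]
\centering
\caption{Guide to the large time behavior of \eqref{E}. The first row is classical.}\label{Tab}
\smallskip
{\small\renewcommand{\arraystretch}{1.5}
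\begin{tabular}{|l|c||c|c|c|}\hline
Flow & Range of $m$ & Exponents $m_i$ & $\|\rho(t)\|_\infty$ & Spreading \\ \hline\hline
$b=0$, plane & $m>1$ & $m,\ m$ & $t^{-1/m}$ & $t^{1/(2m)}$\\ \hline
cellular, plane & $1<m<3$ & $\frac{m+1}2,\ \frac{m+1}2$ & $t^{-2/(m+1)}$ & $t^{1/(m+1)}$\\ \hline
open streamlines, plane & $1<m<2$ & $2-m,\ m$ & $t^{-1}$ & $t^{m/2},\ t^{1-m/2}$\\ \hline
shear, channel & $1<m<2$ & $2-m$ & $t^{-1/(3-m)}$ & $t^{1/(3-m)}$\\ \hline
\end{tabular}}
\end{table}

In the last row, a more degenerate diffusion makes the solution spread faster. The closest earlier phenomenon that we know is the derivation of fast diffusion from two-velocity kinetic models by Lions and Toscani \cite{LT}.

We comment on the proof. Its frame is the usual rescaling method \cite{FK,KV}, which requires three estimates on the new scales.
\begin{itemize}
\item \emph{Decay and compactness.} A resolvent estimate and a theorem of Wei \cite{We} control the linear equation uniformly in the P\'eclet number. An energy comparison, in the spirit of \cite{CKRZ}, transfers this to measurable diffusivities, and hence to truncations of $\rho$.
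\item \emph{No loss of mass.} The very low levels of $\rho$ never homogenize. We confine each dyadic level to its own box, and \eqref{range} is exactly the condition under which the low boxes hold little mass.
\item \emph{Identification of the limit.} We test thin bands of levels with functions of the harmonic coordinates $w_p$ of that band.
\end{itemize}
Harmonic coordinates are a standard tool of linear homogenization \cite{Koz}. Treating each level by a linear equation is the idea behind kinetic formulations (see \cite{CP}, and \cite{Da} for their use in homogenization).

The results are stated in Section~\ref{S:main}. Section~\ref{S:pre} contains the linear estimates, and Section~\ref{S:apriori} the a priori estimates for \eqref{E}. Section~\ref{S:unique} treats uniqueness for \eqref{EE}. Convergence is proved in Section~\ref{S:conv}. In Appendix~\ref{A} we compute the type of a flow with open streamlines.

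\section{Main results}\label{S:main}

We first fix some notation.
\begin{itemize}
\item $M=\int_\Omega\rho_0\,dx>0$ is the mass, and $Q$ runs over the unit lattice cells of $\Omega$.
\item For $A,s>0$ we set $K_A(s)=\{y\in\R^n:|y_i|\le As^{\beta_i}\text{ for all }i\}$. Sets and functions on $\R^n$ are regarded as sets and functions on $\Omega$ through $x\mapsto(x\cdot e_1,\dots,x\cdot e_n)$.
\item The constants $c,C>0$ may depend on $b$, $m$ and $M$, and on the other parameters that are fixed at that point.
\end{itemize}

The following facts are standard (see e.g.\ \cite{DiB,CP,Va,KZ,HKK}). For $0\le\rho_0\in C_c^\infty(\Omega)$, problem \eqref{E} has a unique bounded weak solution. It is continuous, and its support is compact on bounded time intervals. It is smooth where it is positive, by \cite{LSU}. Its mass is constant and its maximum is nonincreasing. The map $\rho_0\mapsto\rho(t)$ is a contraction in $L^1(\Omega)$.

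\begin{defn}
For $0\le\rho_0\in L^1(\Omega)$, the \emph{solution} of \eqref{E} is the limit in $C([0,\infty);L^1(\Omega))$ of the solutions whose nonnegative data in $C_c^\infty(\Omega)$ converge to $\rho_0$ in $L^1(\Omega)$.
\end{defn}

\subsection{Decay rates}

\begin{theorem}\label{T:decay}
Let $m>1$, let $b$ be of type $(\sigma_1,\dots,\sigma_n)$, and let $0\le\rho_0\in L^1(\Omega)$.
\begin{itemize}
\item[(i)] If $m-1<\gamma$, then $\|\rho(t)\|_\infty\le Ct^{-\alpha}$ for $t\ge1$.
\item[(ii)] If $m-1\ge\gamma$, then $\|\rho(t)\|_\infty\le C_\delta\,t^{-\frac1{m-1}+\delta}$ for $t\ge1$ and every $\delta>0$.
\item[(iii)] If $\rho_0$ has positive mass in a disc bounded by a periodic orbit of $b$, then
\[
\int_1^\infty\|\rho(t)\|_\infty^{m-1}\,dt=\infty .
\]
Hence the exponent $\frac1{m-1}$ in (ii) cannot be increased for such data.
\end{itemize}
The constants depend on $\rho_0$ only through $M$.
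\end{theorem}

\subsection{Asymptotic profile}

Assume \eqref{range}, which can be written as $(m-1)\sum_i(1-\sigma_i)<2$. Since $-\sigma_i\le\frac{1-\sigma_i}2$, we have $m_i>0$. Since $m_i\le m$, we have $\beta_i>0$.

\begin{defn}\label{D:F}
The class $\cF_M$ consists of the measurable functions $v\ge0$ on $\R^n\times(0,\infty)$ with the following properties.
\begin{itemize}
\item[(i)] There is $C$ such that $\int v(s)\,dy=M$ and $\|v(s)\|_\infty\le Cs^{-\alpha}$ for a.e.\ $s$.
\item[(ii)] $\operatorname{ess\,sup}_{s>0}\int_{\R^n\setminus K_A(s)}v(s)\,dy\to0$ as $A\to\infty$.
\item[(iii)] For every $\theta>0$, the function $\max\{v,\theta\}$ is a distributional subsolution of \eqref{EE}, and its gradient belongs to $L^2_{\rm loc}((0,\infty);L^2(\R^n))$.
\end{itemize}
\end{defn}

\begin{theorem}\label{T:profile}
Let $m>1$, let $b$ be of type $(\sigma_1,\dots,\sigma_n)$, and assume \eqref{range}. Then $\cF_M$ has exactly one element $B_M$. It is a self-similar distributional solution of \eqref{EE} with initial trace $M\delta_0$. For every $0\le\rho_0\in L^1(\Omega)$ of mass $M$,
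\begin{equation}\label{conv}
\lim_{t\to\infty}t^{\alpha(1-\frac1p)}\,\|\rho(t)-B_M(t)\|_{L^p(\Omega)}=0,\qquad1\le p<\infty .
\end{equation}
If all $\sigma_i$ are equal, then $B_M$ is, after a linear change of variables, the Barenblatt solution of exponent $m_1$ (the Gaussian if $m_1=1$).
\end{theorem}

\subsection{Applications}\label{SS:app}

We call $b=\nabla^\perp H$ \emph{cellular} under the assumptions of \cite{HKP}. That is, the critical points of $H$ are nondegenerate, one level set of $H$ forms a lattice dividing the plane into bounded cells, no saddle lies inside a cell, and no separatrix on $\T^2$ joins a saddle to itself. The model is $H=\sin2\pi x_1\sin2\pi x_2$. An \emph{open streamline} is a trajectory of $b$ with $X(t+\tau)=X(t)+z$ for some $\tau>0$ and $z\in\Z^2\setminus\{0\}$.

\begin{cor}\label{C}
Let $0\le\rho_0\in L^1(\Omega)$ have mass $M$.
\begin{itemize}
\item[(i)] Let $b$ be cellular and $\Omega=\R^2$. If $1<m<3$, then \eqref{conv} holds with the Barenblatt solution of
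\[
\partial_tv=(c_1\partial_1^2+c_2\partial_2^2)\,v^{\frac{m+1}2}.
\]
For every $m>1$, the supremum of all $a$ such that $\|\rho(t)\|_\infty=O(t^{-a})$ is $\min\{\frac2{m+1},\frac1{m-1}\}$.
\item[(ii)] Let $b$ have an open streamline, $\Omega=\R^2$ and $1<m<2$. Then \eqref{conv} holds with $e_1=z/|z|$ and the effective equation $\partial_tv=c_1\partial_1^2v^{2-m}+c_2\partial_2^2v^m$.
\item[(iii)] Let $b=(U(x_2),0)\not\equiv0$, $\Omega=\R\times\T$ and $1<m<2$. Then \eqref{conv} holds with the Barenblatt solution of
\[
\partial_tv=\frac{\|U\|_{\dot H^{-1}(\T)}^2}{m(2-m)}\,\partial_1^2v^{2-m}.
\]
\end{itemize}
\end{cor}

\begin{remark}
By Theorem~\ref{T:decay}~(iii), the decay predicted by \eqref{EE} is false for cellular flows when $m>3$. In parts (ii) and (iii) of the corollary, the exponent $2-m$ reaches zero at the end of the range. We do not identify the profile when $m-1\ge\gamma$.
\end{remark}

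\section{Preliminaries}\label{S:pre}

In this section $\eps\in(0,1)$ and $\nu_*>0$ are fixed and $0<\nu\le\nu_*$. The constants do not depend on $\nu$. Testing the equation for $\chi_p$ with $\chi_p$ gives $\nu|p|^2\le D(\nu)p\cdot p\le(\nu+C/\nu)|p|^2$. So a flow of type $(\sigma_1,\dots,\sigma_n)$ satisfies
\begin{equation}\label{Dcomp}
c\sum_i\nu^{\sigma_i}(p\cdot e_i)^2\le D(\nu)p\cdot p\le C\sum_i\nu^{\sigma_i}(p\cdot e_i)^2,\qquad p\in\operatorname{span}\{e_1,\dots,e_n\}.
\end{equation}
The three lemmas below hold for every $b$, whether or not it has a type.

\subsection{Harmonic coordinates}

Let $\theta\in(0,1)$ and $1-\frac2r=\theta$. In two dimensions, the Morrey and Gagliardo--Nirenberg inequalities give, for periodic $f$ with mean $\bar f$,
\begin{equation}\label{GN}
\|f-\bar f\|_\infty+\|\nabla f\|_r\le C_\theta\|\nabla f\|_2^{1-\theta}\|\Delta f\|_2^\theta .
\end{equation}

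\begin{lemma}\label{L:corr}
Let $\ell_p=\|\nabla w_p\|_{L^2(\T^2)}=(D(\nu)p\cdot p/\nu)^{1/2}$. Then $\ell_p$ does not change if $b$ is replaced by $-b$. Moreover, for compactly supported $f\in H^1(\Omega)$,
\begin{gather}
\|\chi_p\|_\infty\le C\nu^{-\eps}\ell_p,\label{c1}\\
\int_\Omega f^2|\nabla w_p|^2\le\ell_p^2\Big(2\int_\Omega f^2+C\nu^{-2\eps}\int_\Omega|\nabla f|^2\Big),\label{c2}\\
\Big|\int_\Omega f\big(\nu\nabla w_p\cdot\nabla w_q-D(\nu)p\cdot q\big)\Big|\le C\nu^{1-2\eps}\ell_p\ell_q\sum_Q\|\nabla f\|_{L^2(Q)} .\label{c3}
\end{gather}
\end{lemma}

\begin{proof}
Let $\chi_p^-$ be the corrector for $-b$, so that $\cL_\nu\chi_p=-b\cdot p$ and $\cL_\nu^*\chi_p^-=b\cdot p$. The first claim follows from $\ell_p^2=|p|^2+\|\nabla\chi_p\|_2^2$ and
\[
\nu\|\nabla\chi_p\|_2^2=\int\chi_p\,b\cdot p=\int\chi_p^-\cL_\nu\chi_p=-\int\chi_p^-\,b\cdot p=\nu\|\nabla\chi_p^-\|_2^2 .
\]
Next, $\|\Delta\chi_p\|_2=\nu^{-1}\|b\cdot\nabla w_p\|_2\le C\ell_p/\nu$. So \eqref{GN} with $\theta=\eps$ gives \eqref{c1} and $\|\nabla w_p\|_r\le C\nu^{-\eps}\ell_p$, where $r>2$. On each cell write $f=f_Q+(f-f_Q)$, where $f_Q$ is the mean. We have $\|f-f_Q\|_{L^s(Q)}\le C_s\|\nabla f\|_{L^2(Q)}$ for all $s<\infty$. H\"older's inequality and summation over the cells give \eqref{c2} and \eqref{c3}.
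\end{proof}

\subsection{The linear semigroup}

Let $S_\nu(t)$ be the semigroup of $\partial_t+b\cdot\nabla-\nu\Delta$. For $k\in[-\pi,\pi]^2$, let $L^2_k$ be the space of functions with $h(x+z)=e^{ik\cdot z}h(x)$ for $z\in\Z^2$, with the $L^2$ norm over one cell.

\begin{lemma}\label{L:Bloch}
For all $k$ and $t\ge0$,
\[
\|S_\nu(t)\|_{L^2_k\to L^2_k}\le e^{\pi/2}\exp\big(-ct\min\{\nu^{1+\eps},D(\nu)k\cdot k\}\big).
\]
\end{lemma}

\begin{proof}
The operator $\mathcal A=-\nu\Delta+b\cdot\nabla$ is m-accretive on $L_k^2$. By \cite[Theorem~1.3]{We}, such an operator satisfies $\|e^{-t\mathcal A}\|\le e^{\pi/2-t\Psi}$, where $\Psi$ is the infimum of $\|(\mathcal A-i\omega)h\|_2$ over $\omega\in\R$ and unit vectors $h$ in its domain. So let
\[
\|h\|_2=1,\qquad f=(\mathcal A-i\omega)h,\qquad\delta:=\|f\|_2\le c_0\nu^{1+\eps}.
\]
It suffices to show that $D(\nu)k\cdot k\le C\delta$ if $c_0$ is small.

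Taking the scalar product with $h$ gives $\nu\|\nabla h\|_2^2\le\delta$ and $|\omega|\le C$. Hence $\|\Delta h\|_2\le C/\nu$. By Fourier series, $|k|\le\|\nabla h\|_2$. So the periodic function $\tilde h=e^{-ik\cdot x}h$ satisfies $\|\nabla\tilde h\|_2\le2(c_0\nu^\eps)^{1/2}$ and $\|\Delta\tilde h\|_2\le C/\nu$. By \eqref{GN} with $\theta=\frac\eps{2+\eps}$, it differs from its mean by at most $\frac1{10}$ when $c_0$ is small.

We can therefore write $h=e^{u+i\vartheta}$, where $|h|\ge\frac12$ and $\vartheta-k\cdot x$ is periodic with oscillation at most $1$. Also $|\nabla u|^2+|\nabla\vartheta|^2\le4|\nabla h|^2$. The imaginary part of $f/h$ gives
\[
\mathcal A\vartheta=\omega+R,\qquad R=\operatorname{Im}(f/h)+2\nu\nabla u\cdot\nabla\vartheta,\qquad\|R\|_{L^1(\T^2)}\le6\delta .
\]
The function $w^-=k\cdot x+\chi_k^-$ solves $\mathcal Aw^-=0$. Let $\phi$ be the periodic function $\vartheta-w^-$ minus its mean. Testing $\mathcal A\phi=\omega+R$ with $\phi$, and using \eqref{c1} for $-b$ and $\eps/2$, we obtain
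\[
\nu\|\nabla\phi\|_2^2\le6\delta\|\phi\|_\infty\le C\delta(1+\nu^{-\eps/2}\ell_k).
\]
Since $\ell_k\le\|\nabla\vartheta\|_2+\|\nabla\phi\|_2$, it follows that
\[
\nu\ell_k^2\le C\delta+C\delta\nu^{-\eps/2}\ell_k\le C\delta+\tfrac12\nu\ell_k^2+C\delta^2\nu^{-1-\eps}.
\]
The last term is at most $C\delta$. Thus $D(\nu)k\cdot k=\nu\ell_k^2\le C\delta$.
\end{proof}

We use this lemma through the Bloch transform $f_k(x)=\sum_{z\in\Z^n}f(x+z)e^{-ik\cdot z}$, $k\in[-\pi,\pi]^n$, where $\R^1$ is identified with $\R\times\{0\}$. It commutes with $S_\nu(t)$, and $\|f\|_{L^2(\Omega)}^2=(2\pi)^{-n}\int\|f_k\|_{L^2_k}^2\,dk$.

\subsection{Measurable diffusivities}

Consider energy solutions of
\begin{equation}\label{lin}
\partial_tG+b\cdot\nabla G=\nabla\cdot(a\nabla G)\quad\text{in }\Omega,\qquad\Lambda^{-1}\nu\le a(x,t)\le\Lambda\nu,
\end{equation}
where $a$ is measurable and $\Lambda$ is fixed. The $L^1$ and $L^2$ norms of $G$ are nonincreasing. Nash's argument \cite{Na} does not see the drift, and for every $\nu>0$ it gives
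\begin{equation}\label{Nash}
\|G(t)\|_\infty\le C\big((\nu t)^{-1}+(\nu t)^{-n/2}\big)\|G(0)\|_1 .
\end{equation}
This also holds on $\T^2$, with $n=0$. Put $J(\nu)=\det\big(D(\nu)e_i\cdot e_j\big)_{i,j\le n}^{1/2}$.

\begin{lemma}\label{L:meas}
\begin{itemize}
\item[(i)] If $g$ is a solution, or a nonnegative subsolution, of \eqref{lin}, then
\begin{equation}\label{compare}
\|g(t+\tau)-S_\nu(\tau)g(t)\|_2^2\le C\big(\|g(t)\|_2^2-\|g(t+\tau)\|_2^2\big).
\end{equation}
\item[(ii)] If $G$ solves \eqref{lin} and $0<Y\le1$, then $\|G(t)\|_\infty\le Y\|G(0)\|_1$ whenever
\begin{equation}\label{waiting}
t\ge C\Big((J(\nu)Y)^{-2/n}+\nu^{-1-\eps}\log\frac2Y\Big).
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(i) Take $t=0$ and let $G$ solve \eqref{lin} with $G(0)=g(0)$. The difference $E=G-S_\nu(\cdot)G(0)$ solves $\partial_tE+b\cdot\nabla E-\nu\Delta E=\nabla\cdot((a-\nu)\nabla G)$. Hence
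\[
\frac d{dt}\|E\|_2^2\le\frac1{2\nu}\int(a-\nu)^2|\nabla G|^2\le-C\frac d{dt}\|G\|_2^2,
\]
which is \eqref{compare} for $G$. If $g$ is a nonnegative subsolution, then $0\le g\le G$. So $\|G-g\|_2^2\le\|G\|_2^2-\|g\|_2^2$, and \eqref{compare} follows for $g$.

(ii) Let $\tau\ge2/\nu$. By positivity and \eqref{Nash} on $\T^2$, we have $\|S_\nu(1/\nu)f_k\|_{L^2_k}\le C\|f\|_{L^1(\Omega)}$. We use this for those $k$ with $D(\nu)k\cdot k\le\nu^{1+\eps}$, and apply Lemma~\ref{L:Bloch} for all $k$. This gives
\[
\|S_\nu(\tau)f\|_2^2\le Ce^{-c\tau\nu^{1+\eps}}\|f\|_2^2+\frac{C}{\tau^{n/2}J(\nu)}\|f\|_1^2 .
\]
Let $\|G(0)\|_1=1$ and $y(t)=\|G(t)\|_2^2$. For $\tau=C\big(\nu^{-1-\eps}+(J(\nu)y(t))^{-2/n}\big)$ we get $\|S_\nu(\tau)G(t)\|_2\le\frac12\|G(t)\|_2$. Then \eqref{compare} forces $y(t+\tau)\le(1-c)y(t)$.

We iterate from $y(1/\nu)\le C$ as long as $y>Y$. There are at most $C\log(2/Y)$ steps, and the second terms in $\tau$ are dominated by a geometric series. So the solution operator has norm at most $Y^{1/2}$ from $L^1$ to $L^2$ after a time of the form \eqref{waiting}. The adjoint equation has the same form with $-b$, which gives the same bound from $L^2$ to $L^\infty$. Composing the two proves (ii).
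\end{proof}

\section{A priori estimates}\label{S:apriori}

\subsection{Energy estimates at one level}

Let $\rho_0\in C_c^\infty(\Omega)$ and put $\cE=\kappa(\rho)|\nabla\rho|^2$. If $\Phi$ is smooth and vanishes near $0$, then $g=\Phi(\rho)$ is smooth with compact support in $x$, and
\begin{equation}\label{chain}
\partial_tg+b\cdot\nabla g=\nabla\cdot(\kappa(\rho)\nabla g)-\Phi''(\rho)\cE .
\end{equation}
We note three consequences. First, by approximation with convex $\Phi$, the norm $\|\rho(t)\|_2$ is nonincreasing, and
\begin{equation}\label{subsol}
(\rho-\xi)_+\text{ is a subsolution of the equation in \eqref{lin} with }a=\kappa(\max\{\rho,\xi\}).
\end{equation}
Second, take $\Phi$ convex with $\Phi'\le1$ and $\Phi''\ge c/\xi$ on $[\xi/4,4\xi]$. Integrating \eqref{chain} gives
\begin{equation}\label{diss}
\int_0^\infty\!\!\int_{\{\xi/4\le\rho\le4\xi\}}\cE\,dx\,dt\le CM\xi\qquad\text{for all }\xi>0 .
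\end{equation}
Third, for every constant $\nu>0$ and every smooth $\Psi(x,t)$,
\begin{equation}\label{identity}
\frac d{dt}\int g\Psi=\int g(\partial_t\Psi+\cL_\nu\Psi)-\int(\kappa(\rho)-\nu)\nabla g\cdot\nabla\Psi-\int\Phi''(\rho)\cE\,\Psi .
\end{equation}

\subsection{Proof of Theorem \ref{T:decay}}

For (i) and (ii) we may assume $\rho_0\in C_c^\infty(\Omega)$, since the constants will depend only on $M$. Suppose that $\rho(t_0)\le2\xi$. By \eqref{subsol}, $(\rho-\xi/2)_+$ lies below a solution of \eqref{lin} for $t\ge t_0$. This solution has mass at most $M$, and we can take $\nu=\kappa(\xi)$ and $\Lambda=2^{m-1}$. Once it is below $\xi/2$, we have $\rho\le\xi$.

If $\xi\ge1$, this takes a time at most $C\xi^{-m}$, by \eqref{Nash}. Summing over dyadic $\xi$ gives $\|\rho(t)\|_\infty\le C(1+t^{-1/m})$, and $\rho\le1$ after a time $C$.

If $\xi\le1$, we apply Lemma~\ref{L:meas}~(ii) with $Y=\min\{1,\xi/(2M)\}$. By \eqref{Dcomp} we have $(J(\kappa(\xi))\,\xi)^{-2/n}\le C\xi^{-\gamma}$. Summing over dyadic levels, we find for every $\eps\in(0,1)$ that
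\begin{equation}\label{leveltime}
\rho(t)\le\xi\qquad\text{for }\ t\ge C\xi^{-\max\{\gamma,\,(1+2\eps)(m-1)\}},\quad0<\xi\le1 .
\end{equation}
Choosing $\eps$ small proves (i) and (ii).

For (iii), let $O$ be the disc and $\Gamma=\partial O$. On $\Gamma$ the function $H$ is constant and $\nabla H\ne0$. Put $h=|H-H(\Gamma)|$ in an inner collar of $\Gamma$. Define $\varphi=f(h)$ in the collar, where $f>0$ is smooth, equals $h^3$ for small $h$, and is constant near the inner edge. Extend $\varphi$ by this constant to the rest of $O$, and by zero outside $O$. Then $\varphi\in C_c^2$ and $b\cdot\nabla\varphi=0$.

Near $\Gamma$ we have $\Delta\varphi=6h|\nabla H|^2+O(h^2)\ge0$, so $\Delta\varphi\ge-C\varphi$ everywhere. The function $I(t)=\int\rho(t)\varphi$ is positive for small $t$ and satisfies
\[
I'(t)=\int\rho^m\Delta\varphi\ge-C\|\rho(t)\|_\infty^{m-1}I(t).
\]
By (i) and (ii), $I(t)\to0$. Hence $\|\rho(t)\|_\infty^{m-1}$ is not integrable at infinity. \qed

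\subsection{Confinement of the mass}

From now on we assume \eqref{range}, and we fix $\eps\in(0,1)$ with
\begin{equation}\label{eps}
(1+4\eps)(m-1)<\gamma .
\end{equation}
For $T\ge1$ we write $\lambda=T^{-\alpha}$ and $L_i=T^{\beta_i}$. Then $\prod_iL_i=\lambda^{-1}$ and $L_i^2=T\lambda^{m_i-1}$.

\begin{proposition}\label{P:tight}
If $\rho_0\in C_c^\infty(\Omega)$, then
$\displaystyle\lim_{A\to\infty}\ \sup_{T\ge1}\int_{\Omega\setminus K_A(T)}\rho(T)\,dx=0$.
\end{proposition}

\begin{proof}
\emph{Step 1: dyadic levels.} Choose a smooth $\zeta\ge0$ supported in $[\frac12,2]$, nondecreasing on $[\frac12,1]$ and nonincreasing on $[1,2]$, with $\sum_{j\in\Z}\zeta(2^jr)=1$ for $r>0$. Let $\xi$ run over the powers of $2$ up to a fixed one, $\xi_*\ge\|\rho_0\|_\infty$. Put
\[
\Phi_\xi(r)=\int_0^r\zeta(r'/\xi)\,dr',\qquad g_\xi=\Phi_\xi(\rho).
\]
Then $\sum_\xi g_\xi=\rho$ and $0\le g_\xi\le2\xi\mathbf 1_{\{\rho>\xi/2\}}$.

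Fix $T$, $i$ and $\xi$. Let $\nu=\kappa(\xi)$, and let $w=x\cdot e_i+\chi$ be the harmonic coordinate for this $\nu$. By \eqref{leveltime}, $\rho\le\xi/4$ for $t\ge C\xi^{-\gamma}$. Define
\[
r_\xi^2=\big(D(\nu)e_i\cdot e_i\big)\big(\min\{T,\xi^{-\gamma}\}+\nu^{-1-2\eps}\big).
\]
We claim that
\begin{equation}\label{occupation}
\|\chi\|_\infty\le Cr_\xi,\qquad\xi\nu\int_0^T\!\!\int_{\{\rho>\xi/2\}}|\nabla w|^2\le Cr_\xi^2 .
\end{equation}
The first bound is \eqref{c1}. For the second, let $f=\min\{(4\rho/\xi-1)_+,1\}$. It equals $1$ on $\{\rho>\xi/2\}$ and vanishes for $t\ge C\xi^{-\gamma}$. We have $\int f^2\,dx\le4M/\xi$, and $\nu\iint|\nabla f|^2\le C/\xi$ by \eqref{diss}. So the bound follows from \eqref{c2}.

\emph{Step 2: one level.} Let $\psi$ be smooth, even and nondecreasing on $[0,\infty)$, with $\psi=0$ on $[0,1]$ and $\psi=1$ on $[2,\infty)$. Let $R_\xi\ge r_\xi$ be so large that $\psi_\xi:=\psi(x\cdot e_i/R_\xi)$ vanishes on the support of $\rho_0$. We integrate \eqref{identity} over $(0,T)$ with $g=g_\xi$ and $\Psi=\psi(w/R_\xi)$.

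Since $\cL_\nu w=0$, we have $|\cL_\nu\Psi|\le C\nu|\nabla w|^2/R_\xi^2$. By \eqref{occupation}, the first term on the right of \eqref{identity} contributes at most $Cr_\xi^2/R_\xi^2$. On the support of $\nabla g_\xi$, $\kappa(\rho)$ is comparable to $\nu$. By \eqref{diss} and \eqref{occupation}, the second term contributes at most $C\xi^{1/2}(r_\xi^2/\xi)^{1/2}/R_\xi$. In the other terms we replace $\Psi$ by $\psi_\xi$. This costs $Cr_\xi/R_\xi$, because $|\Psi-\psi_\xi|\le Cr_\xi/R_\xi$, $\int g_\xi\le M$ and $\iint|\Phi_\xi''(\rho)|\cE\le C$. Therefore
\begin{equation}\label{onelevel}
\int g_\xi(T)\psi_\xi\le C\frac{r_\xi}{R_\xi}-\int_0^T\!\!\int\Phi_\xi''(\rho)\cE\,\psi_\xi .
\end{equation}

\emph{Step 3: summation.} Suppose that $R_\xi\ge R_{2\xi}$ for all $\xi$, so that $\psi_\xi\le\psi_{2\xi}$. Sum \eqref{onelevel} over $\xi_0\le\xi\le\xi_*$. Where $\xi<\rho<2\xi$ with $\xi\ge\xi_0$, only $\Phi_{2\xi}''=-\Phi_\xi''\ge0$ contribute, and they give $\Phi_{2\xi}''(\psi_{2\xi}-\psi_\xi)\ge0$. Where $\rho<\xi_0$, only $\Phi_{\xi_0}''\ge0$ contributes. So the last terms of \eqref{onelevel} have a nonpositive sum. Letting $\xi_0\to0$, we get
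\begin{equation}\label{alllevels}
\sum_\xi\int g_\xi(T)\psi_\xi\le C\sum_\xi\frac{r_\xi}{R_\xi}.
\end{equation}

\emph{Step 4: the radii.} Let $\gamma'=(1+2\eps)(m-1)$ and fix $\gamma''\in(\gamma',\gamma)$. By \eqref{Dcomp} and $T=\lambda^{-\gamma}$,
\[
r_\xi\le CL_i(\lambda/\xi)^{\gamma\beta_i}\quad\text{if }\xi\ge\lambda,\qquad
r_\xi\le CL_i(\lambda/\xi)^{\frac{\gamma'-m_i+1}2}\quad\text{if }\xi\le\lambda .
\]
For large $A$ we choose
\[
R_\xi=R_{\xi,i}=AL_i\max\{1,\lambda/\xi\}^{q_i},\qquad q_i=\frac{\gamma''-m_i+1}2>0 .
\]
These radii are admissible in Steps 2 and 3, and the right side of \eqref{alllevels} is at most $C/A$. By \eqref{exponents},
\[
\eta:=1-\sum_iq_i=\frac n2(\gamma-\gamma'')>0 .
\]
Let $P_\xi=\{x:|x\cdot e_i|\le2R_{\xi,i}\text{ for all }i\}$. We have shown that $\sum_\xi\int_{\Omega\setminus P_\xi}g_\xi(T)\le C/A$.

Let $\theta\in(0,1)$. If $\xi\ge\theta\lambda$, then $P_\xi\subset K_{2A/\theta}(T)$. If $\xi<\theta\lambda$, then $\int_{P_\xi}g_\xi(T)\le2\xi|P_\xi|\le CA^n(\xi/\lambda)^\eta$. Hence
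\[
\int_{\Omega\setminus K_{2A/\theta}(T)}\rho(T)\le\frac CA+CA^n\theta^\eta
\]
for all $T\ge1$. We conclude by taking first $A$ large and then $\theta$ small.
\end{proof}

\section{Uniqueness for the effective equation}\label{S:unique}

Self-similar fundamental solutions of \eqref{EE} are studied in \cite{FVV1,FVV2,Mix}. Our limits are not known in advance to be self-similar, so we include the version of uniqueness that we need. It uses the reflection and mass difference arguments of \cite{KV,FVV1}. Write
\[
d_i(r)=(c_ir^{m_i})'=a_i\kappa(r)^{\sigma_i}.
\]

\begin{proposition}\label{P:unique}
The class $\cF_M$ has at most one element. Such an element is a self-similar distributional solution of \eqref{EE} and belongs to $C((0,\infty);L^1(\R^n))$.
\end{proposition}

\begin{proof}
\emph{Step 1: comparison with positive solutions.} For $0\le f\in L^1\cap L^\infty$ and $\theta>0$, let $V=V_\theta[f]$ solve \eqref{EE} with datum $f+\theta$. This problem is uniformly parabolic. By \cite{LSU}, $V$ is smooth for $s>0$ and $\theta\le V\le\theta+\|f\|_\infty$. Moreover $V-\theta\in C_sL^1\cap L^2_{s,\rm loc}H^1$ has constant mass.

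Let $u\ge\theta$ be a bounded subsolution with $u-\theta\in L^\infty_sL^1\cap L^2_sH^1$. Test the inequality for $u-V$ with $\min\{(u-V)_+/\delta,1\}$, using Steklov averages. The $d_i$ are Lipschitz on the relevant range, so the diffusion terms contribute at most
\[
C\iint_{\{0<u-V<\delta\}}|\nabla V|\,|\nabla(u-V)|,
\]
which tends to $0$ with $\delta$. Hence
\begin{equation}\label{Kato}
s\mapsto\int(u-V)_+\,dy\quad\text{is nonincreasing.}
\end{equation}
The same holds on a half-space if $u=V$ on its boundary.

In particular, $V_\theta[f](s)$ decreases as $\theta\to0$ to a distributional solution $\cT(s)f$. The map $\cT(s)$ preserves order and is compatible with the scaling of \eqref{EE}. By Fatou's lemma it is an $L^1$ contraction and does not increase mass. Testing with $(V-\theta')_+$ shows that $(\cT(\cdot)f-\theta')_+\in L^2_{s,\rm loc}H^1$ for every $\theta'>0$.

Let $v\in\cF_M$. By \eqref{Kato}, $v(s)\le V_\theta[v(s_0)](s-s_0)$ for a.e.\ $s_0$ and a.e.\ $s>s_0$. Since $v$ and $V_\theta-\theta$ have the same mass,
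\[
\big\|v(s)-\big(V_\theta[v(s_0)](s-s_0)-\theta\big)\big\|_1\le2\int\min\{v(s),\theta\}\,dy .
\]
By Definition~\ref{D:F}~(ii), the right side tends to $0$ with $\theta$, locally uniformly in $s$. So $v$ has a representative that is continuous in $L^1$. Comparing masses, and using continuity, we obtain
\begin{equation}\label{orbit}
v(s)=\cT(s-s_0)v(s_0)\qquad\text{for all }0<s_0<s .
\end{equation}
We call a function an \emph{orbit} if it satisfies \eqref{orbit} and Definition~\ref{D:F}~(i),~(ii) for all $s$. The last argument shows that every orbit is continuous in $L^1$.

\emph{Step 2: monotonicity.} Let $v$ be an orbit, and let $\mathcal R$ be the reflection in $\{y_i=a\}$, where $a>0$. Apply \eqref{Kato} on $\{y_i>a\}$ to $V_\theta[v(s_0)]$ and its reflection, and let $\theta\to0$. This gives
\[
\int_{\{y_i>a\}}\big(v(s)-v(s)\circ\mathcal R\big)_+\le\int_{\{y_i>a\}}v(s_0).
\]
The right side tends to $0$ as $s_0\to0$, because $\beta_i>0$. The case $a<0$ is symmetric. Thus $v(s)$ is even in each $y_i$ and nonincreasing in each $|y_i|$.

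This has two consequences. First, consider a sequence of orbits with common bounds in Definition~\ref{D:F}~(i),~(ii). It is relatively compact in $L^1$ at each time. By contraction, a subsequence converges at all times to an orbit.

Second, let $P(s)$ be the union of the open boxes centered at $0$ on which $v(s)$ has a positive essential infimum. Then $P(s)$ is connected, and $v(s)=0$ a.e.\ outside it. By monotonicity and continuity in $L^1$, $v$ has a positive lower bound near each point of $P(s)\times\{s\}$. The same is true of $V_\theta\ge v$. So $v$ is smooth near these points, by interior estimates.

\emph{Step 3: strict contraction.} Let $v,\tilde v\in\cF_M$. The distance $\|v(s)-\tilde v(s)\|_1$ is nonincreasing. Suppose that its limit $d_0$ as $s\to0$ is positive. Rescale with $R\to0$ and pass to a limit. We obtain two orbits, again called $v$ and $\tilde v$, whose distance equals $d_0$ at all times.

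The function $z=\max\{v,\tilde v\}$ has constant mass $M+d_0/2$, and $\cT(s-s_0)z(s_0)\ge z(s)$. Hence $z$ satisfies \eqref{orbit}. Fix a time $s$ at which $(v(s)-\theta)_+\in H^1$ for all $\theta>0$, and let $P,\tilde P$ be the sets of Step~2.

Near $P\times\{s\}$, both $v$ and $z\ge v$ are smooth positive solutions. They coincide on $\{v(s)>\tilde v(s)\}$, which has positive measure and lies in $P$ up to a null set. By the strong maximum principle, $z(s)=v(s)$ on $P$. In the same way $z(s)=\tilde v(s)$ on $\tilde P$.

Now take a centered box on which $\tilde v(s)\ge c>0$. At almost every point of it, either $v(s)=0$ or $v(s)=\tilde v(s)\ge c$. The second case occurs near the origin. An $H^1$ function cannot jump, so $v(s)=\tilde v(s)$ on the whole box. Therefore $v(s)\ge\tilde v(s)$ a.e., and equality follows from the equality of the masses. This contradicts $d_0>0$.

Hence $v=\tilde v$. Since $\cF_M$ is invariant under the scaling, its element is self-similar.
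\end{proof}

\section{Convergence to the profile}\label{S:conv}

Let $\rho_0\in C_c^\infty(\Omega)$. For large $T$ we use the variables $s=t/T$ and $y_i=x\cdot e_i/L_i$, $i\le n$. If $n=1$, we also keep $y_2=x_2\in\T$. Then $dy=\lambda\,dx$. Define
\[
v_T(y,s)=\lambda^{-1}\rho(x,t),\qquad\cE_T(y,s)=T\lambda^{-2}\cE(x,t).
\]
By Theorem~\ref{T:decay} and Proposition~\ref{P:tight}, the functions $v_T$ satisfy the bounds of Definition~\ref{D:F}~(i),~(ii) for $s\ge1/T$, uniformly in $T$. By \eqref{diss}, for each compact interval $I\subset(0,\infty)$,
\begin{equation}\label{dissT}
\iint_{\{v_T\in I\}}\cE_T\,dy\,ds\le C_I .
\end{equation}
By \eqref{eps}, if $\nu$ is comparable to $\kappa(\lambda)$, then
\begin{equation}\label{small}
\omega_T:=\nu^{-2\eps}(\nu T)^{-1/2}\longrightarrow0\qquad\text{as }T\to\infty .
\end{equation}
Below, $0<s_0<s_1$ are fixed, and time integrals are over $s_0<s<s_1$.

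\subsection{Oscillating test functions}

\begin{lemma}\label{L:test}
Let $I\subset(0,\infty)$ be a compact interval and $r_0\in I$. Let $\Phi$ be smooth with $\Phi(0)=0$ and $\operatorname{supp}\Phi'\subset I\cap[r_0-\delta,r_0+\delta]$. For $\varphi\in C_c^\infty(\R^n\times[s_0,s_1])$ put
\[
E_T=\Big[\int\Phi(v_T)\varphi\,dy\Big]_{s_0}^{s_1}
-\iint\Phi(v_T)\Big(\partial_s\varphi+\sum_id_i(r_0)\partial_i^2\varphi\Big)
+\iint\Phi''(v_T)\cE_T\,\varphi .
\]
Then, as $T\to\infty$,
\begin{equation}\label{ET}
|E_T|\le C_I\,\delta\,\|\nabla\varphi\|_{L^2_{y,s}}\Big(\iint\Phi'(v_T)^2\cE_T\Big)^{1/2}+o(1).
\end{equation}
Moreover, up to an error that tends to $0$ uniformly, $s\mapsto\int\Phi(v_T)\varphi\,dy$ is bounded in $BV(s_0,s_1)$.
\end{lemma}

\begin{proof}
Let $\nu=\kappa(r_0\lambda)$ and $W_i=w_{e_i}/L_i$ for $i\le n$. By \eqref{c1}, \eqref{Dcomp} and Definition~\ref{D:type},
\begin{equation}\label{W}
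\|W_i-y_i\|_\infty\le C\omega_T,\qquad T\nu\int_{\T^2}\nabla_xW_i\cdot\nabla_xW_j\,dx\longrightarrow d_i(r_0)\delta_{ij}.
\end{equation}
We integrate \eqref{identity} in time, with $g=\lambda\Phi(\rho/\lambda)$ and $\Psi=\varphi(W(x),t/T)$. We have $|g|\le C\lambda$, and the support of $\Psi$ meets at most $C/\lambda$ cells. In the boundary terms, the term with $\partial_t\Psi$ and the last term, we can replace $W$ by $y$ at a cost $O(\omega_T)$, by \eqref{W} and \eqref{dissT}.

Since $\cL_\nu W_i=0$, we have
\[
\cL_\nu\Psi=\nu\sum_{i,j}\nabla W_i\cdot\nabla W_j\,\partial_{ij}\varphi(W,s).
\]
By \eqref{W}, $\iint|g\cL_\nu\Psi|\,dx\,dt\le C$, and replacing $\partial_{ij}\varphi(W,s)$ by $\partial_{ij}\varphi(y,s)$ costs $O(\omega_T)$. Let $f=g\,\partial_{ij}\varphi(y,s)$. From \eqref{diss} and $L_i^2\ge c\nu T$ we get $\iint|\nabla_xf|^2\,dx\,dt\le C\lambda/\nu$. By \eqref{c3} and the Cauchy--Schwarz inequality, replacing $\nu\nabla W_i\cdot\nabla W_j$ by its mean costs at most
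\[
C\,\frac{\nu^{-2\eps}}T\Big(\frac T\lambda\Big)^{1/2}\Big(\frac\lambda\nu\Big)^{1/2}=C\omega_T .
\]
Thus $\iint g\cL_\nu\Psi\,dx\,dt=\sum_id_i(r_0)\iint\Phi(v_T)\partial_i^2\varphi\,dy\,ds+o(1)$.

Finally, $|\kappa(\rho)-\nu|\le C_I\delta\sqrt{\nu\kappa(\rho)}$ on the support of $\nabla g$. Hence
\[
\iint|\kappa(\rho)-\nu|\,|\nabla g|\,|\nabla\Psi|\,dx\,dt
\le C_I\delta\Big(\iint\Phi'(v_T)^2\cE_T\Big)^{1/2}\Big(\lambda\nu\iint|\nabla\Psi|^2\,dx\,dt\Big)^{1/2}.
\]
On each cell, $|\nabla\varphi(W,s)|^2$ is uniformly within $o(1)$ of the average of $|\nabla\varphi(y,s)|^2$. By \eqref{W}, the last factor is therefore at most $C_I\|\nabla\varphi\|_2+o(1)$. This proves \eqref{ET}. We have also bounded every term on the right of \eqref{identity} in $L^1(dt)$, which gives the last assertion.
\end{proof}

\subsection{Compactness}

\begin{lemma}\label{L:compact}
Every sequence $T\to\infty$ has a subsequence along which $v_T$ converges in $L^1_{\rm loc}((0,\infty);L^1)$. If $n=1$, the limit does not depend on $y_2$.
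\end{lemma}

\begin{proof}
Fix $\theta>0$. Let $g=(\rho-\theta\lambda)_+$ and $\nu=\kappa(\lambda)$. For $t\ge s_0T/2$, the function $g$ is a subsolution of \eqref{lin}, with $\Lambda$ independent of $T$, and $\|g(t)\|_2^2\le C\lambda$. Write
\[
[f]^2=\frac1{\lambda T}\int_{s_0T}^{s_1T}\|f(t)\|_{L^2(\Omega)}^2\,dt,
\]
which is the squared $L^2_{y,s}$ norm of $f/\lambda$. Let $\tau=h^2T$ with $h^2<s_0/2$, and let $U(t)=S_\nu(\tau)g(t-\tau)$. Integrating \eqref{compare} in time gives $[g-U]\le Ch$.

Let $z\in\Z^n$ satisfy $|z\cdot e_i|\le2h^2L_i$ for all $i$. By \eqref{Dcomp}, $|k\cdot z|\le Ch\,(\tau D(\nu)k\cdot k)^{1/2}$. Translation by $z$ multiplies the Bloch transform by $e^{ik\cdot z}$. So Lemma~\ref{L:Bloch} and \eqref{small} give
\[
[U(\cdot+z)-U]\le C\big(h+e^{-c\tau\nu^{1+\eps}}\big)=Ch+o(1).
\]
For a translation by any $a\in\R^2$ with $|a|\le2$, estimate \eqref{diss} gives $[g(\cdot+a)-g]\le2[\nabla g]\le C(\nu T)^{-1/2}=o(1)$.

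Together, these bounds show that a translation of $(y_1,\dots,y_n)$ by at most $h^2$ changes $(v_T-\theta)_+$ by at most $Ch+o(1)$ in $L^2_{y,s}$. If $n=1$, any translation of $y_2$ changes it by $o(1)$.

Choose $\Phi$ as in Lemma~\ref{L:test}, vanishing on $[0,\theta]$, with $|\Phi(r)-r|\le2\theta$ on the range of $v_T$. Then $\Phi(v_T)$ is a Lipschitz function of $(v_T-\theta)_+$, so it is close in $L^2_{y,s}$ to its mollifications in $(y_1,\dots,y_n)$, averaged in $y_2$ if $n=1$. These mollifications are relatively compact in $L^2_{\rm loc}$ as $T\to\infty$, by the last assertion of Lemma~\ref{L:test} and Helly's theorem. Hence so is $\Phi(v_T)$. We conclude by a diagonal argument in $\theta,s_0,s_1$ and Proposition~\ref{P:tight}.
\end{proof}

\subsection{Proof of Theorem \ref{T:profile}}

By the $L^1$ contraction it suffices to prove \eqref{conv} for $p=1$ with $\rho_0\in C_c^\infty(\Omega)$ of mass $M$. The other values of $p$ then follow by interpolation with Theorem~\ref{T:decay}~(i). Let $v$ be a limit given by Lemma~\ref{L:compact}. It satisfies Definition~\ref{D:F}~(i),~(ii).

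\emph{Step 1: the differential inequality.} Let $N$ be an upper bound for all $v_T$ on $[s_0,s_1]$. Let $\Phi$ be smooth and convex on $[0,N]$, with $\Phi(0)=0$ and with $\Phi'\ge0$ supported in a compact interval $I\subset(0,\infty)$. By a partition of unity, write $\Phi=\sum_j\Phi_j$ with at most $C/\delta$ terms, where $\Phi_j'\ge0$ is supported within distance $\delta$ of a point $r_j\in I$.

Apply Lemma~\ref{L:test} to each pair $(\Phi_j,r_j)$ with the same $\varphi\ge0$, and add the results. The terms with $\Phi_j''$ add up to $\iint\Phi''(v_T)\cE_T\varphi\ge0$. Since $\sum_j(\Phi_j')^2\le(\Phi')^2$, the Cauchy--Schwarz inequality and \eqref{dissT} bound the total error by $C\delta^{1/2}+o(1)$. Letting first $T\to\infty$ and then $\delta\to0$, we obtain
\begin{equation}\label{limitineq}
\limsup_{T\to\infty}\Big[\int\Phi(v_T)\varphi\,dy\Big]_{s_0}^{s_1}
\le\iint\Big\{\Phi(v)\partial_s\varphi+\sum_i\Big(\int_0^v\Phi'(r)d_i(r)\,dr\Big)\partial_i^2\varphi\Big\}.
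\end{equation}
Take $\varphi$ compactly supported in time, and let $\Phi$ tend to $(r-\theta)_+$ on $[0,N]$. This shows that $\max\{v,\theta\}$ is a subsolution of \eqref{EE}.

\emph{Step 2: the gradient bound.} Let $u=\Phi(v)\in L^\infty_s(L^1\cap L^\infty)$. Apply Lemma~\ref{L:test} to $\Phi$ itself, with any $r_0\in I$, and use \eqref{dissT}. In the limit,
\[
\Big|\iint u\Big(\partial_s\varphi+\sum_id_i(r_0)\partial_i^2\varphi\Big)\Big|\le C\big(\|\nabla\varphi\|_2+\|\varphi\|_\infty\big)
\]
for all $\varphi\in C_c^\infty(\R^n\times(s_0,s_1))$. Let $\varrho$ be an even mollifier in $(y,s)$, and let $\eta(s)\in[0,1]$ be a cutoff. After a truncation at infinity, we may take $\varphi=(\eta\,(u*\varrho))*\varrho$. Then $X=\iint\eta|\nabla(u*\varrho)|^2$ satisfies $X\le C(1+X^{1/2})$, uniformly in $\varrho$. So $\nabla u\in L^2_{s,\rm loc}L^2_y$.

For a suitable $\Phi$, $\max\{v,\theta\}$ is a Lipschitz function of $u$. Thus $v\in\cF_M$. By Proposition~\ref{P:unique}, $\cF_M=\{B_M\}$ with $B_M=v$ a self-similar solution. Its initial trace is $M\delta_0$ by Definition~\ref{D:F}~(ii).

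\emph{Step 3: convergence at $s=1$.} Along a further subsequence, $v_T(s)\to B_M(s)$ in $L^1$, and hence in $L^2$, for a.e.\ $s$. Use \eqref{limitineq} with such a time $s_0<1$, with $s_1=1$, and with $\varphi\ge0$ independent of $s$. Let $s_0\to1$, and then let $\Phi$ tend to the identity on $[0,N]$. This gives
\[
\limsup_{T\to\infty}\int v_T(1)\varphi\,dy\le\int B_M(1)\varphi\,dy .
\]
The functions $v_T(1)$ are bounded and tight, and they have the same mass as $B_M(1)$. So they converge weakly to $B_M(1)$ in $L^2(\R^n)$, after averaging in $y_2$ if $n=1$. In particular, $\int v_T(1)B_M(1)\to\|B_M(1)\|_2^2$.

On the other hand, $\|v_T(1)\|_2\le\|v_T(s_0)\|_2\to\|B_M(s_0)\|_2$, and the last norm tends to $\|B_M(1)\|_2$ as $s_0\to1$. Hence $v_T(1)\to B_M(1)$ in $L^2$, and in $L^1$ by tightness. The limit does not depend on the subsequence. By self-similarity,
\[
\|\rho(T)-B_M(T)\|_{L^1(\Omega)}=\|v_T(1)-B_M(1)\|_1\longrightarrow0 .
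\]

Finally, suppose that all $\sigma_i$ are equal. Since $m_1>0$ and $n\le2$, the Barenblatt solution of \eqref{EE} with mass $M$ exists. It is self-similar, continuous, and smooth where it is positive. So it belongs to $\cF_M$ and equals $B_M$. \qed

\subsection{Proof of Corollary \ref{C}}

(i) For a cellular flow, Koralov \cite{Ko} proved that $\nu^{-1/2}D(\nu)$ converges as $\nu\to0$. The limit matrix is positive definite (see \cite[Section~2]{HKP}, and \cite{FP} for the model flow). Taking its eigenvectors as $e_1,e_2$, we see that $b$ is of type $(\frac12,\frac12)$. Thus $\gamma=\frac{m+1}2$, and \eqref{range} means $m<3$. Almost every point lies inside a periodic orbit, so Theorem~\ref{T:decay}~(iii) applies to every datum. The claims follow from Theorems~\ref{T:decay} and~\ref{T:profile}.

(ii) By Lemma~\ref{L:open}, $b$ is of type $(-1,1)$. Thus $\gamma=1$, and \eqref{range} means $m<2$.

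(iii) Here $\chi_{e_1}$ depends only on $x_2$, and $D(\nu)e_1\cdot e_1=\nu+\nu^{-1}\|U\|_{\dot H^{-1}}^2$. Thus $\sigma_1=-1$ and $\gamma=3-m$, and \eqref{range} means $m<2$. \qed

\appendix
\section{Flows with an open streamline}\label{A}

The following fact is essentially known \cite{BGW,FP}. We give a proof because we need the precise form of Definition~\ref{D:type}.

\begin{lemma}\label{L:open}
If $b$ has an open streamline with period vector $z$, then $b$ is of type $(-1,1)$ on $\R^2$, with $e_1=z/|z|$ and $e_2=e_1^\perp$.
\end{lemma}

\begin{proof}
Let $\cI$ be the space of $f\in H^1(\T^2)$ with $b\cdot\nabla f=0$, modulo constants, with the scalar product $\int\nabla f\cdot\nabla f'$. On $\T^2$, the streamline lies in an annulus filled by regular level curves of $H$ with the same period vector. Let $f_0=\eta(H)$ in this annulus and $f_0=0$ outside, where $\eta\ge0$ is a bump function. Then $f_0\in\cI$, and $\int f_0b=z\int\eta\ne0$ by the coarea formula.

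The field $f_0\nabla H$ is curl free, and its mean is a nonzero multiple of $e_2$. So there is a function $W$ with $b\cdot\nabla W=0$ such that $W-x\cdot e_2$ is periodic. After subtracting an element of $\cI$, we may assume that $\int\nabla W\cdot\nabla f=0$ for all $f\in\cI$.

The function $u_\nu=\nu\chi_{e_1}$ solves $\Delta u_\nu+\nu^{-1}b\cdot\nabla u_\nu=-b\cdot e_1$. Hence
\[
\|\nabla u_\nu\|_2^2=\int u_\nu\,b\cdot e_1,\qquad\int\nabla u_\nu\cdot\nabla f=\int f\,b\cdot e_1\quad\text{for }f\in\cI .
\]
So $u_\nu$ is bounded in $H^1$. Every weak limit $u$ lies in $\cI$ and represents there the nonzero functional $f\mapsto\int f\,b\cdot e_1$. The first identity shows that the convergence is strong. Thus $\nu D(\nu)e_1\cdot e_1\to\|\nabla u\|_2^2>0$.

Testing $\cL_\nu w_{e_2}=0$ with $w_{e_2}-W$ and with $f\in\cI$ gives
\[
\int\nabla w_{e_2}\cdot\nabla(w_{e_2}-W)=0,\qquad\int\nabla w_{e_2}\cdot\nabla f=0 .
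\]
So $\|\nabla w_{e_2}\|_2\le\|\nabla W\|_2$. Every weak limit of $w_{e_2}-W$ lies in $\cI$ and is orthogonal to $\cI$. Therefore $\nabla w_{e_2}\to\nabla W$ strongly, and $\nu^{-1}D(\nu)e_2\cdot e_2\to\|\nabla W\|_2^2\ge1$. Finally,
\[
D(\nu)e_1\cdot e_2=\int(\nu e_1+\nabla u_\nu)\cdot\nabla w_{e_2}\longrightarrow\int\nabla u\cdot\nabla W=0 .\qedhere
\]
\end{proof}

\end{document}
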